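\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Ass}{Assumption}
\renewcommand\theAss{\Alph{Ass}}
\theoremstyle{definition}
\newtheorem{Exa}[The]{Example}

\newcommand\R{\mathbf R}
\newcommand\E{\mathbf E}
\newcommand\Pb{\mathbf P}
\newcommand\one{\mathbf 1}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Lc{\mathcal L}
\newcommand\uL{\underline\Lambda}
\newcommand\dd{\,\mathrm d}
\newcommand\nr[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp asymptotics for the extinction time of a multitype stochastic SIS epidemic in randomly switched environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
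\maketitle

\begin{abstract}
We study the extinction time of a multitype SIS epidemic in a population of size $K$. The infection and cure rates are switched by a random environment, which may itself respond to the epidemic. Let $\Lambda$ be the top Lyapunov exponent of the limiting process linearised at $0$. When $\Lambda>0$ and the linearised process can approach $0$, Prodhomme and Strickler proved that the mean extinction time is $K^{p^*+o(1)}$. We show that it is equivalent to $K^{p^*}/c_*$, we give a formula for $c_*$, and we prove that the rescaled extinction time is asymptotically exponential. The only added hypothesis is Dini continuity of the switching rates, and we show that it is optimal. We also obtain the equivalents $\log(K)/|\Lambda|$ when $\Lambda<0$ and $\log(K)^2/\sigma^2$ in the non-degenerate critical case. Finally, we characterise the models whose extinction time is exponential in $K$.
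\end{abstract}

\section{Introduction}

The equation of Lajmanovich and Yorke \cite{LY} describes a disease without immunity in a population made of $d$ groups. When its coefficients are driven by an irreducible Markov chain $\Xi$ on a finite set $E$, it reads
\begin{equation}\label{LY}
\dot X_i=(1-X_i)\sum_{j=1}^d B^{\Xi_t}_{ij}X_j-D^{\Xi_t}_iX_i,\qquad 1\le i\le d .
\end{equation}
Here $X_i$ is the infected fraction of group $i$, the matrices $B^\xi$ are nonnegative and irreducible, and $D_i^\xi>0$. The pair $(X,\Xi)$ is a piecewise deterministic Markov process (PDMP). Bena\"im and Strickler \cite{BS} showed that its fate is decided by the linear equation $\dot Y=A^{\Xi_t}Y$, where $A^\xi=B^\xi-\mathrm{Diag}(D^\xi)$. The disease persists if $\Lambda=\lim t^{-1}\log\nr{Y_t}$ is positive, and it vanishes if $\Lambda$ is negative.

Equation \eqref{LY} is the limit of a model with $K$ individuals. In that model, group $i$ has size $K_i\sim\alpha_iK$ and contains $n_i$ infectives. Each of its susceptibles is infected at rate $\sum_jB^\xi_{ij}n_j/K_j$, and each of its infectives recovers at rate $D^\xi_i$. The disease now disappears at a finite time $\tau^K$. Under the quasi-stationary distribution (QSD) $\mu^K$, this time is exponential, with a parameter denoted by $\lambda^K$.

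For one group in a constant environment, the asymptotics of $\tau^K$ are known precisely, see \cite{CCM,Fox}. In a random environment, diffusion models from ecology suggest that a power of $K$ or of $\log K$ should appear \cite{Lande}. For one group and two environments, Baca\"er \cite{Bac} predicted a power law from heuristic and numerical arguments. The best rigorous result we know of is the following one. It involves the moment exponent and its root,
\[
g(p)=\lim_{t\to\infty}t^{-1}\log\E\nr{Y_t}^p,\qquad p^*=\inf\{p>0:g(-p)>0\}.
\]

\begin{The}[Prodhomme and Strickler \cite{PS}]
If $\Lambda>0$ and $p^*<\infty$, then $\E\tau^K=K^{p^*+o(1)}$ and $\lambda^K=K^{-p^*+o(1)}$. If $\Lambda>0$ and $p^*=\infty$, then $\E\tau^K$ grows faster than every power of $K$. If $\Lambda<0$, then $\E\tau^K=O(\log K)$.
\end{The}

Section 5 of \cite{PS} leaves four problems about $\tau^K$ open: to find a true equivalent when $p^*<\infty$, to treat $\Lambda=0$, to prove the conjectured value $\log(K)/|\Lambda|$ when $\Lambda<0$, and to decide when the growth is exponential. Our answers use one more exponent, the slowest growth rate that the environment can impose on $Y$:
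\begin{equation}\label{defuL}
\uL=\lim_{t\to\infty}\frac1t\log\inf\big\{\nr{e^{t_kA^{\xi_k}}\cdots e^{t_1A^{\xi_1}}}:\ k\ge1,\ \xi_j\in E,\ t_j\ge0,\ \textstyle\sum_j t_j=t\big\}.
\end{equation}
We have $\uL\le\Lambda$. When $\Lambda>0$, the conditions $p^*<\infty$ and $\uL<0$ are equivalent.

\begin{The}\label{intro}
Suppose that the initial proportions of infectives converge to a non-zero limit.
\begin{enumerate}
\item If $\uL<0<\Lambda$, there is a constant $c_*\in(0,\infty)$, given by \eqref{const}, such that
\[
\E\tau^K\sim K^{p^*}/c_*,\qquad \lambda^K\sim c_*K^{-p^*},\qquad \Pb(\tau^K>tK^{p^*})\to e^{-c_*t}.
\]
\item If $\uL<0=\Lambda$, then $g(p)\sim\sigma^2p^2/2$ at $0$ for some $\sigma>0$, and $\E\tau^K\sim\log(K)^2/\sigma^2$. Moreover, $\sigma^2\tau^K/\log(K)^2$ converges in law to the exit time of a standard Brownian motion from $(-1,1)$.
\item If $\Lambda<0$, then $\E\tau^K=\log(K)/|\Lambda|+O(1)$, and $\tau^K/\log K\to1/|\Lambda|$ in $L^1$.
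\item If $\uL>0$, then $\log\E\tau^K$ is of order $K$. If $\uL\le0$, it is $o(K)$.
\end{enumerate}
\end{The}

Thus $\E\tau^K$ is determined up to a factor $1+o(1)$ whenever $\uL<0$. The precise statements, in Section \ref{sec:main}, cover all initial conditions and the general rates of \cite{PS}. They also allow switching rates which depend on the epidemic. For items 1 to 3 this dependence must be Dini continuous, and Proposition \ref{dini} shows that item 1 can fail for every weaker modulus. For Baca\"er's model, $c_*$ is a ratio of Gamma functions (Example \ref{ex}).

Let us describe the proof of item 1. We apply the generator of the epidemic to the extinction probability $u$ of the branching process that approximates it near $0$. This expresses the extinction rate as an integral over macroscopic states. The function $u$ is in turn a transform of the stationary law of a dual equation of type \eqref{LY}, and its decay follows from a Liouville property of $Y$.

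Several of these ideas have a history. For single-type branching processes in i.i.d.\ environments, the power decay of $u$ is due to Grey and Lu \cite{GL}. Our formula for $c_*$ is in the spirit of Goldie's formula \cite{Gol} for the tails found by Kesten \cite{Kes}. The representation \eqref{Vp} of eigenfunctions comes from the theory of products of random matrices, see \cite{BDGM}. The Liouville property is proved by the method of Choquet and Deny \cite{CD}. Our uniqueness argument combines the part metric, used in \cite{BS}, with an asymptotic coupling in the sense of \cite{HMS}.

Section \ref{sec:desc} introduces the processes, and Section \ref{sec:PDMP} establishes what we need about the PDMP. The main results are stated in Section \ref{sec:main}, open questions are listed in Section \ref{sec:persp}, and the remaining proofs occupy Section \ref{sec:proofs}.

\section{Description of the processes}\label{sec:desc}

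\subsection{Model and assumptions}

We write $\nr\cdot$ for the $\ell^1$ norm and the associated operator norm, and $\one=(1,\dots,1)$. Inequalities between vectors are coordinatewise, and $\ll$ means that all of them are strict. The letters $c,C$ denote positive constants that depend neither on $K$ nor on the initial condition, and $K$ is always large enough.

The group sizes satisfy $\sum_iK_i=K$ and $\alpha^K:=(K_i/K)_i\to\alpha\gg0$. Let $\X=[0,1]^d$, and let $\X^K$ be the set of $x\in\X$ such that every $n_i=K_ix_i$ is an integer. A subscript $+$ removes the origin, and a hat denotes the product with $E$. On $\X^K_+$ we have $K\nr x\ge1$ and $cK\nr x\le\nr n\le K\nr x$. The chain $\hat X^K=(X^K,\Xi^K)$ has generator $\Lc^K$, semigroup $(P^K_t)$, and the following transitions from $\hat x=(x,\xi)$:
\[
\begin{array}{ll}
x\to x+e_i/K_i&\text{at rate }K_i(1-x_i)b_i^\xi(x),\\
x\to x-e_i/K_i&\text{at rate }K_ix_id_i^\xi(x),\\
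\xi\to\zeta&\text{at rate }q(x,\xi,\zeta).
\end{array}
\]
Let $Q(x)$ be the rate matrix of the environment, and let $\tau=\tau^K$ be the hitting time of $0$ by $X^K$. The limiting PDMP $\hat X=(X,\Xi)$ has semigroup $(P_t)$ and generator
\[
\Lc f=\ip{F^\xi(x)}{\nabla f}+Q(x)f,\qquad F_i^\xi(x)=(1-x_i)b^\xi_i(x)-x_id_i^\xi(x).
\]
The next three assumptions are those of \cite{PS}. They hold throughout, for every $\xi$.

\begin{Ass} The functions $b_i^\xi,d_i^\xi$ are $\mathcal C^2$ on $\X$, and $Q$ is continuous.\end{Ass}
\begin{Ass} We have $b^\xi(0)=0$. For all $x$, the rates $d_i^\xi(x)$ are positive, $Q(x)$ is irreducible, and $Db^\xi(x)$ is nonnegative and irreducible (positive if $d=1$).\end{Ass}
\begin{Ass} The matrix $DF^\xi(x)$ is Metzler (its off-diagonal entries are nonnegative) on $\X$, and irreducible on $[0,1)^d$. Moreover $F^\xi(\lambda x)\ll\lambda F^\xi(x)$ when $\lambda>1$ and $x,\lambda x\in(0,1)^d$.\end{Ass}

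Set $\omega(r)=r+\sup\{\nr{Q(x)-Q(y)}:\nr{x-y}\le r\}$. The last assumption is made only where it is mentioned. It holds if $Q$ is H\"older continuous, so the model of the introduction satisfies all four.

\begin{Ass}\label{D} $\int_0^1\omega(r)\dd r/r<\infty$.\end{Ass}

Put $B^\xi=Db^\xi(0)$, $D_i^\xi=d_i^\xi(0)$ and $A^\xi=DF^\xi(0)=B^\xi-\mathrm{Diag}(D^\xi)$. The linearised PDMP $\hat Y=(Y,\Xi)$ lives on $\Y=(\R_+^d\setminus\{0\})\times E$ and has generator $\Lc_0f=\ip{A^\xi y}{\nabla f}+Q(0)f$. The quantities $\Lambda,\uL,g,p^*$ refer to this process. We let $\Delta=\{y\ge0:\nr y=1\}$.

\subsection{Known results}

A \emph{control} is a piecewise constant path in $E$ of finite duration. It defines a composite flow $\Psi$ of the fields $F^\xi$, and a \emph{propagator} $\Phi=D\Psi(0)$, which is a product as in \eqref{defuL}. A law on $\hat\X$ is \emph{persistent} if it gives no mass to $\{0\}\times E$. We use the facts below, with the numbering of the arXiv version of \cite{PS}.
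\begin{enumerate}[label=(F\arabic*)]
\item The semigroup $(P_t)$ is Feller. For continuous $f$, we have $\max_{\hat\X^K}|P_t^Kf-P_tf|\to0$, locally uniformly in $t$ \cite[Proposition 2.2]{PS}.
\item From $(x,\xi)$, for all $\Psi$ and $\zeta$, every neighbourhood of $(\Psi(x),\zeta)$ has positive probability under the law of $\hat X_t$ for some $t$. The same holds for $\hat Y$ and $(\Phi y,\zeta)$. See \cite{BLMZ} and \cite[Section 3.3]{PS}.
\item Every $\Psi$ of positive duration is nondecreasing and satisfies $\Psi(x)\le\Phi x$. Also $\Psi(\lambda x)\ll\lambda\Psi(x)$ when $\lambda>1$ and $x,\lambda x\in(0,1)^d$ \cite[Section 2.1 and proof of Lemma 3.3]{PS}.
\item The process $(Y/\nr Y,\Xi)$ is Feller and has a unique invariant law $\pi_0$. The function $g$ is finite and convex, with $g(0)=0$ and $g'(0)=\Lambda$. If $\Lambda>0$, then $p^*<\infty$ exactly when $\inf_\Phi\nr{\Phi y}=0$ for all $y\in\Delta$ \cite[Proposition 3.1 and Theorem 3.4]{PS}.
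\item If $\Lambda>0$, then $\hat X$ has a persistent stationary law, which is unique when $Q$ is constant. See \cite{BS} and \cite[Theorems 3.2 and 4.11]{PS}.
\item If $\Lambda>0$, there are $\eta,c>0$ such that, from every state of $\hat\X^K_+$, the norm $\nr{X^K}$ reaches $[\eta,\infty)$ with probability at least $c$ \cite[Theorem 4.1]{PS}.
\end{enumerate}

\section{Further study of the PDMP}\label{sec:PDMP}

\subsection{Positivity and accessibility}

\begin{Lem}\label{harnack}
Let $\mathcal M$ be a compact set of irreducible Metzler matrices, and let $t_0>0$. There is $c>0$ such that, for every measurable $M:[0,t_0]\to\mathcal M$, the fundamental matrix of $\dot y=M(t)y$ at time $t_0$ has all its entries in $[c,1/c]$.
\end{Lem}
\begin{proof}
By compactness, there are $r>0$ and nonnegative irreducible matrices $G_1,\dots,G_k$ such that each $M\in\mathcal M$ satisfies $M+rI\ge G_j$ for some $j$. One index $j$ works on a set of times of measure at least $t_0/k$. The fundamental matrix then dominates $e^{-rt_0}e^{t_0G_j/k}$, whose entries are positive. The upper bound is Gr\"onwall's lemma.
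\end{proof}

The lemma applies to the $A^\xi$ and their transposes. It also applies to the nonlinear flows, since $F^\xi(x)=(\int_0^1DF^\xi(sx)\dd s)x$. Hence, after time $1$, all these controlled trajectories lie in a fixed cone
\[
\mathcal K=\{y:\ y_i\ge c_0\nr y\text{ for all }i\},\qquad c_0>0.
\]
Since $F_i^\xi(x)\le C(1-x_i)-cx_i$, the nonlinear trajectories also satisfy $x_i\le1-c$ after time $1$. In the same way, every $\Psi$ of positive duration maps $\X_+$ into $(0,1)^d$. Finally, for propagators of duration at least $1$,
\begin{equation}\label{norm}
\nr{\Phi y}\ge c\nr\Phi\nr y\qquad(y\ge0).
\end{equation}

The limit \eqref{defuL} exists by submultiplicativity, and it is negative exactly when $\nr\Phi<1$ for some $\Phi$. By \eqref{norm} and (F4), when $\Lambda>0$ this is equivalent to $p^*<\infty$. In that case convexity shows that $g(-p^*)=0$, that $g<0$ on $(-p^*,0)$, and that $g>0$ on $(-\infty,-p^*)$.

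\begin{Lem}\label{access}
If $\uL\le0$, then $\inf_\Psi\nr{\Psi(x)}=0$ for all $x\in\X$.
\end{Lem}
\begin{proof}
By monotonicity we may take $x=\one$. If the infimum is positive, all controlled trajectories $x(t)$ from $\one$ stay in one compact subset of $(0,1)^d$ for $t\ge1$. On this set $F^\xi(x)\ll2F^\xi(x/2)\le A^\xi x$, so $F^\xi(x)\le(A^\xi-\epsilon I)x$ for some $\epsilon>0$. The comparison principle gives $x(1+t)\le e^{-\epsilon t}\Phi x(1)$, where $\Phi$ is the propagator over $[1,1+t]$. This propagator is arbitrary, so $\uL\ge\epsilon$.
\end{proof}

\subsection{Smooth eigenfunctions}

Let $\pi$ be the invariant law of $Q(0)$. The time-reversed environment has rate matrix $Q^\dagger$, with entries $\pi_\zeta q(0,\zeta,\xi)/\pi_\xi$. The \emph{dual linear PDMP} has generator
\[
\Lc_0^\dagger f(w,\xi)=\ip{(A^\xi)^{\mathsf T}w}{\nabla f}+Q^\dagger f .
\]
Given a measure $m$ on $\mathcal K\times E$ and a function $k$ of one variable, set
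\[
H(y,\xi)=\pi_\xi^{-1}\int k(\ip wy)\,m(\mathrm dw,\xi),\qquad k_{y,\xi}(w,\zeta)=k(\ip wy)\one_{\zeta=\xi}.
\]
Whenever we may differentiate under the integral, the definitions give
\begin{equation}\label{duality}
\Lc_0H(y,\xi)=\pi_\xi^{-1}\,m(\Lc_0^\dagger k_{y,\xi}).
\end{equation}

\begin{Pro}\label{eigen}
For each $p\in\R$ there is a probability $\nu_p$ on $(\Delta\cap\mathcal K)\times E$ such that $\nu_p(\Lc_0^\dagger f)=g(p)\nu_p(f)$ for all $p$-homogeneous $\mathcal C^1$ functions $f$. The function
\begin{equation}\label{Vp}
V_p(y,\xi)=\pi_\xi^{-1}\int\ip wy^p\,\nu_p(\mathrm dw,\xi)
\end{equation}
is smooth on $\Y$ and satisfies $\Lc_0V_p=g(p)V_p$. Uniformly for bounded $p$, and for $k\ge1$,
\[
c\le\frac{V_p}{\nr y^p}\le C,\qquad\Big|\frac{V_p}{\nr y^p}-1\Big|\le C|p|,\qquad\nr{D^kV_p}\le C_k|p|\nr y^{p-k}.
\]
The same holds, with the same function $g$, when $\Lc_0$ and $\Lc_0^\dagger$ are exchanged. We then write $\nu_p^\dagger$ and $V_p^\dagger$.
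\end{Pro}

\begin{Pro}\label{logeig}
As $p\to0$, the functions $U_p=(V_p-1)/p$ converge in $\mathcal C^2_{\rm loc}(\Y)$, up to additive constants, to a function $U$ such that $U(ry,\xi)=U(y,\xi)+\log r$ and $\Lc_0U=\Lambda$. Moreover $g(p)=\Lambda p+\sigma^2p^2/2+o(p^2)$, where
\[
\sigma^2=\pi_0(\Sigma),\qquad\Sigma(y,\xi)=\sum_{\zeta}q(0,\xi,\zeta)\big(U(y,\zeta)-U(y,\xi)\big)^2.
\]
If $\uL<0=\Lambda$, then $\sigma>0$.
\end{Pro}

\subsection{Two uniqueness properties}

Suppose that $\uL<0<\Lambda$, and write $V=V_{-p^*}$, $V^\dagger=V^\dagger_{-p^*}$ and $\nu=\nu_{-p^*}$. Then $\Lc_0V=0$ and $\Lc_0^\dagger V^\dagger=0$. The first property below takes the place of a renewal theorem.

\begin{Pro}\label{liouville}
Assume $\uL<0<\Lambda$. If $H$ is $\mathcal C^1$ on $\Y$, with $\Lc_0H=0$ and $|H|+\nr y\nr{\nabla H}\le C\nr y^{-p^*}$, then $H$ is a constant multiple of $V$.
\end{Pro}

The second one extends the uniqueness in (F5) to non-constant switching rates.

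\begin{Pro}\label{unique}
Assume $\uL<0<\Lambda$ and \ref{D}. Then $\hat X$ has exactly one persistent stationary law $\mu^*$.
\end{Pro}

\section{Main results}\label{sec:main}

\subsection{The persistent case}

Assume $\uL<0<\Lambda$. While $n$ is small compared with $K$, the epidemic resembles the branching process in random environment with generator
\[
\mathcal G_\alpha f=\sum_{i,j}\frac{\alpha_i}{\alpha_j}B^\xi_{ij}n_j\,[f(n+e_i,\xi)-f(n,\xi)]+\sum_iD_i^\xi n_i\,[f(n-e_i,\xi)-f(n,\xi)]+Q(0)f .
\]
Let $u_\alpha(n,\xi)$ be its extinction probability. We also need the \emph{dual PDMP} on $\prod_j[0,\alpha_j]\times E$, with generator
\[
\Lc^\dagger_\alpha f=\ip{F_\alpha^\dagger}{\nabla f}+Q^\dagger f,\qquad F^\dagger_{\alpha,j}(w,\xi)=(1-w_j/\alpha_j)\big((B^\xi)^{\mathsf T}w\big)_j-D_j^\xi w_j .
\]
In the variables $w_j/\alpha_j$ it has the form \eqref{LY}. By Proposition \ref{eigen}, its linearisation has the same function $g$, hence the same $\Lambda$. By (F5) it has a unique persistent stationary law $\mu^\dagger_\alpha$. Define
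\begin{equation}\label{const}
J=-\int V^\dagger(\theta,\xi)\ip\theta{A^\xi\one}\,\nu(\mathrm d\theta,\mathrm d\xi),\qquad
\kappa=\frac{\Gamma(p^*)\,\mu_\alpha^\dagger(\Lc^\dagger_\alpha V^\dagger)}{J},\qquad c_*=\kappa\,\mu^*(\Lc V).
\end{equation}
The proofs will show that these three numbers are finite and positive.

\begin{The}\label{thmpers}
Assume $\uL<0<\Lambda$ and \ref{D}. For each $t>0$, uniformly in $\hat x\in\hat\X^K_+$ and with $n=(K_ix_i)_i$,
\[
\Pb^{\hat x}(\tau>tK^{p^*})=(1-u_\alpha(n,\xi))\,e^{-c_*t}+o(1),\qquad
\E^{\hat x}\tau\sim\frac{1-u_\alpha(n,\xi)}{c_*}\,K^{p^*}.
\]
Moreover $\lambda^K\sim c_*K^{-p^*}$, and $\mu^K$ converges weakly to $\mu^*$.
\end{The}

The convergence of $\mu^K$ was proved in \cite{PS} for constant $Q$. The main step towards the theorem is the next result, in which $u_K=u_{\alpha^K}$.

\begin{Pro}\label{branch}
Assume $\uL<0<\Lambda$. Then $J>0$ and $0<\kappa<\infty$. We have $u_K\to u_\alpha$ uniformly and $\sup_{n\ne0}u_\alpha<1$. For $n\neq0$,
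\begin{equation}\label{ubound}
u_K(n,\xi)\le C\nr n^{-p^*},\qquad|u_K(n\pm e_i,\xi)-u_K(n,\xi)|\le C\nr n^{-p^*-1}.
\end{equation}
For each $\eta>0$, uniformly in $x\in\X^K$ with $\nr x\ge\eta$, and with $n=(K_ix_i)_i$,
\begin{equation}\label{ulimit}
\begin{gathered}
K^{p^*}u_K(n,\xi)-\kappa V(x,\xi)\to0,\\
K^{p^*}K_i[u_K(n\pm e_i,\xi)-u_K(n,\xi)]\mp\kappa\,\partial_iV(x,\xi)\to0.
\end{gathered}
\end{equation}
The statements involving $n-e_i$ are for $n_i\ge1$.
\end{Pro}

\begin{Exa}\label{ex}
Take $d=1$, $E=\{1,2\}$, $b^\xi(x)=b_\xi x$ and $d^\xi(x)=d_\xi$, and let the environment leave $\xi$ at a constant rate $q_\xi$. Suppose that $a_1=b_1-d_1$ and $a_2=d_2-b_2$ are positive. Put
\[
k_\xi=\frac{q_\xi}{a_\xi},\qquad\bar q=\frac{q_1q_2}{q_1+q_2},\qquad R=\frac{b_1}{a_1}+\frac{b_2}{a_2}.
\]
Then $\Lambda>0$ means $k_2>k_1$. In that case $p^*=k_2-k_1$ and
\[
c_*=\frac{\bar q\,p^*}{\Gamma(p^*)}\left(\frac{\Gamma(k_2)}{\Gamma(k_1+1)}\right)^2R^{2p^*}.
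\]
Indeed, the model is its own dual, and \eqref{const} does not depend on the normalisation of $\nu$ and $V^\dagger$. We may take $\nu(\xi)=1/a_\xi$, so that $V=V^\dagger=k_\xi y^{-p^*}/\bar q$ and $J=p^*/\bar q$. The stationary equation shows that $\mu^*$ has density $f(x)/(Z|F^\xi(x)|)$ on $(0,a_1/b_1)$, where
\[
f(x)=x^{p^*}(1-b_1x/a_1)^{k_1}(1+b_2x/a_2)^{-k_2}.
\]
The first environment has mass $\pi_1=\bar q/q_1$, so Euler's integral gives $Z=\Gamma(p^*)\Gamma(k_1+1)/(\bar q\,\Gamma(k_2)R^{p^*})$. Integration by parts gives $\mu^*(\Lc V)=\lim_{r\to0}f(r)(V(r,2)-V(r,1))/Z=J/Z$. Hence $c_*=\Gamma(p^*)J/Z^2$, as claimed.
\end{Exa}

Assumption \ref{D} cannot be replaced by any weaker modulus of continuity.

\begin{Pro}\label{dini}
Let $\omega_0$ be continuous, concave and nondecreasing on $[0,1]$, with $\omega_0(0)=0$ and $\int_0^1\omega_0(r)\dd r/r=\infty$. In Example \ref{ex} with $k_2>k_1$, multiply the switching rates by $1+\omega_0(x)$. Then $K^{-p^*}\E^{(1,\xi)}\tau\to\infty$.
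\end{Pro}

\subsection{The critical and non-persistent cases}

\begin{The}\label{thmcrit}
Assume $\uL<0=\Lambda$ and \ref{D}. Suppose that the initial conditions satisfy $-\log\nr{x^K}/\log K\to\beta\in[0,1]$. Then $\sigma^2\tau/\log(K)^2$ converges in law to the exit time from $(-1,1)$ of a standard Brownian motion started at $\beta$. Its mean converges to $1-\beta^2$.
\end{The}

\begin{The}\label{thmsub}
Assume $\Lambda<0$ and \ref{D}. For all $\hat x\in\hat\X_+^K$, with $t_K=\log(K\nr x)/|\Lambda|$,
\[
|\E^{\hat x}\tau-t_K|\le C,\qquad\E^{\hat x}|\tau-t_K|\le C\sqrt{1+t_K}.
\]
\end{The}

\subsection{Exponential extinction times}

\begin{The}\label{thmexp}
If $\uL>0$, then $e^{cK}\le\E^{\hat x}\tau\le e^{CK}$ on $\hat\X^K_+$. If $\uL\le0$, then $\max_{\hat x}\E^{\hat x}\tau\le e^{o(K)}$.
\end{The}

So the growth is superpolynomial but subexponential exactly when $\uL=0$, among models with $\Lambda>0$. One such model appears in \cite[Remark 4.5]{PS}. Theorem \ref{intro} follows from the four theorems of this section.

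\section{Perspectives}\label{sec:persp}

We do not obtain equivalents when $\uL\ge0$. For $\uL>0$, we expect $K^{-1}\log\E\tau$ to converge to the value of a large deviation problem in which the environment is a free control. For $\uL=0$, which includes the degenerate critical case $\uL=\Lambda=0$, the exact order is open. The speed of convergence to the QSD, also asked about in \cite{PS}, is not addressed here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Propositions \ref{eigen} and \ref{logeig}}

Identify $p$-homogeneous functions with functions on $\Delta\times E$. The dual linear PDMP acts on them as a positive, strongly continuous semigroup $(T_t)$ on $\mathcal C(\Delta\times E)$, with $e^{-C|p|t}\le T_t1\le e^{C|p|t}$. Let $R$ be its resolvent at a large parameter. By the Schauder--Tychonoff theorem, the map $m\mapsto mR/m(R1)$ has a fixed point $\nu_p$ among probability measures. Since the range of $R$ is the domain of the generator, $\nu_p$ is an eigenmeasure of the generator. Hence $\nu_pT_t=e^{\gamma t}\nu_p$ for some $\gamma$ with $|\gamma|\le C|p|$.

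Taking $t=1$ shows that $\nu_p$ is carried by $\mathcal K\times E$, and that each environment has mass bounded below, locally uniformly in $p$. Since $c_0\nr y\le\ip wy\le\nr y$ for $w\in\Delta\cap\mathcal K$, the function $V_p$ is smooth and comparable to $\nr y^p$, and its derivatives obey the stated bounds.

Formula \eqref{duality} gives $\Lc_0V_p=\gamma V_p$ for $y\gg0$, and then on $\Y$ by continuity. Thus $\E V_p(\hat Y_t)=e^{\gamma t}V_p(\hat Y_0)$, and $\gamma=g(p)$. Testing the eigenvalue equation on $\nr w^p\one_{\zeta=\xi}$ shows that the $E$-marginal $\bar\nu_p$ satisfies $\bar\nu_pQ^\dagger=O(p)$. By irreducibility $\bar\nu_p=\pi+O(p)$, which gives the remaining bound on $V_p$. The same construction with the roles exchanged gives $\nu_p^\dagger$. Its eigenvalue is $g(p)$, as one sees by testing on $V_p$. This proves Proposition \ref{eigen}.

The family $(U_p)_{0<|p|\le1}$ is bounded in $\mathcal C^3_{\rm loc}$. Any limit point $U$ as $p\to0$ satisfies $U(ry,\xi)=U(y,\xi)+\log r$ and $\Lc_0U=\lim g(p)/p=\Lambda$. The difference of two limit points is a continuous invariant function of the angular process. It equals its time averages, so it is constant by the uniqueness of $\pi_0$.

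The function $e^{pU}$ is $p$-homogeneous, and $\Lc_0e^{pU}=e^{pU}(\Lambda p+p^2\Sigma/2+O(p^3))$. Integrating against $\nu^\dagger_p$ gives
\[
g(p)=\Lambda p+\tfrac12p^2\nu_p^\dagger(\Sigma)+O(p^3).
\]
Limit points of $\nu_p^\dagger$ as $p\to0$ are invariant for the angular process, so $\nu_p^\dagger\to\pi_0$. The expansion of $g$ follows.

Finally let $\Lambda=0$. Started from $\pi_0$, the martingale $U(\hat Y_t)-U(\hat Y_0)$ has variance $\sigma^2t$. If $\sigma=0$, it vanishes almost surely from some starting point, and $\nr{Y_t}$ is then bounded below. By (F2) this is incompatible with $\uL<0$.\qed

\subsection{Proof of Proposition \ref{liouville}}

Let $\mathcal H$ be the vector space of bounded functions $f$ on $\Y$ such that $\E[(fV)(\hat Y_t)]=(fV)(\hat Y_0)$ for all $t$ and all starting points, and such that, for some $C$,
\begin{equation}\label{lip}
|f(y,\xi)-f(y',\xi)|\le C\nr{y-y'}/\min(\nr y,\nr{y'}).
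\end{equation}
It contains $H/V$ and the constants. For $f\in\mathcal H$, the dilates $f(r\,\cdot)$, $r>0$, belong to $\mathcal H$. They are relatively compact for locally uniform convergence, and their limits are in $\mathcal H$ because $\nr{Y_t}/\nr{Y_0}$ stays in $[e^{-Ct},e^{Ct}]$.

If $f\in\mathcal H$ attains its supremum at $(y,\xi)$, then $\E^{(y,\xi)}[((\sup f-f)V)(\hat Y_t)]=0$ for all $t$. By (F2),
\begin{equation}\label{maxp}
f(\Phi y,\zeta)=\sup f\qquad\text{for all }\Phi\text{ and }\zeta.
\end{equation}

Fix $f\in\mathcal H$ and a propagator $\Phi$ of positive duration, with Perron eigenvalue $\rho$. Let $m=\sup(f(\rho\,\cdot)-f)$. Choose a maximising sequence $(r_j\theta_j,\xi)$, with $\theta_j\to\theta$ in $\Delta$ and $f(r_j\,\cdot)\to\bar f$. Then $\bar f(\rho\,\cdot)-\bar f$ belongs to $\mathcal H$ and attains its supremum $m$ at $(\theta,\xi)$. By \eqref{maxp},
\[
\bar f(\rho\Phi^k\theta,\xi)-\bar f(\Phi^k\theta,\xi)=m\qquad\text{for all }k.
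\]
The matrix $\Phi$ is positive, so $\rho^{-k}\Phi^k\theta$ converges to a positive vector. Then \eqref{lip} gives $\bar f(\Phi^{k+1}\theta,\xi)-\bar f(\Phi^k\theta,\xi)\to m$. As $\bar f$ is bounded, $m=0$. The same applies to $-f$, so $f(\rho\,\cdot)=f$.

Since $\uL<0$, some propagator has $\rho<1$. Multiply all its durations by $s\in(0,1]$. The Perron eigenvalue depends continuously on $s$ and tends to $1$ as $s\to0$, so it covers $[\rho,1)$. Therefore $f$ is $0$-homogeneous, and it attains its maximum and its minimum. By \eqref{maxp} for $f$ and $-f$, both values equal $f(v,\xi)$, where $v$ is the Perron vector of $\Phi$. So $f$ is constant.\qed

\subsection{Proof of Proposition \ref{unique}}

Existence is (F5). On $(0,1)^d$ we use the part metric $\mathbf d(x,x')=\max_i|\log x_i-\log x_i'|$. In logarithmic coordinates, the Jacobian matrix of $\Psi$ is
\[
\Pi_\Psi(x)=\big(\partial_j\Psi_i(x)\,x_j/\Psi_i(x)\big)_{i,j}\ge0 .
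\]
Set $e^\xi(x)=F^\xi(x)-DF^\xi(x)x$, which is nonnegative by Assumption C. Along a controlled trajectory $x(t)=\Psi_t(x)$, the vector $h(t)=\Psi_t(x)-D\Psi_t(x)x$ solves
\begin{equation}\label{defect}
\dot h=DF^{\xi_t}(x(t))h+e^{\xi_t}(x(t)),\qquad h(0)=0.
\end{equation}
So $h\ge0$, the matrix $\Pi_\Psi$ is substochastic, and every $\Psi$ is $1$-Lipschitz for $\mathbf d$.

\emph{Step 1: a point accessible from everywhere.} This is a classical argument, see \cite{Tak}. By $\Lambda>0$ and \eqref{norm}, some composite flow $\Psi_0$ has a propagator with Perron eigenvalue larger than $1$. Let $v$ be its Perron vector. For small $\epsilon$ we have $\Psi_0(\epsilon v)\ge\epsilon v$. Hence $\Psi_0^k(\epsilon v)$ increases to a fixed point, and $\Psi_0^k(\one)$ decreases to a fixed point. Call them $z\le z'$; both are in $(0,1)^d$.

If $\lambda=\max_iz_i'/z_i>1$, then (F3) gives $z\ge\Psi_0(z'/\lambda)\gg z'/\lambda$, which is absurd. So $z=z'$, and by monotonicity $\Psi_0^k(x)\to z$ for all $x\in\X_+$. Let $S$ be the set of images of $z$ under composite flows. Since $z=\Psi_0^k(z)$ for all $k$, we have $S\subset\mathcal K\cap(0,1-c]^d$.

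\emph{Step 2: $e^\zeta(y)\ne0$ for some $y\in S$ and $\zeta\in E$.} Suppose not. By \eqref{defect}, the matrix $\Pi_{\Psi_0}(x)$ is stochastic for $x\in S$. By Lemma \ref{harnack} applied to $DF$, and because $x\in\mathcal K$, its entries are at least some $c_1\in(0,1)$.

Let $(x(s))_{s\le T}$ be a controlled trajectory from $z$, and set $r_k(s)=\frac{\mathrm d}{\mathrm ds}\log\Psi_0^k(x(s))$, coordinatewise. We have $\nr{r_0}\le C$, since $x(s)\in\mathcal K$, and
\[
r_{k+1}(s)=\Pi_{\Psi_0}\big(\Psi_0^k(x(s))\big)\,r_k(s).
\]
By Doeblin's contraction, there is a scalar $\bar r(s)$ with $\nr{r_k(s)-\bar r(s)\one}\le C(1-c_1)^k$. Now
\[
\int_0^Tr_k(s)\dd s=\log\Psi_0^k(x(T))-\log z,
\]
and this tends to $0$ as $k\to\infty$. So $\int_0^T\bar r=0$, and therefore $\mathbf d(\Psi_0^k(x(T)),z)\le CT(1-c_1)^k$ for every $k$. On the other hand, $\nr{\Psi_0^k(x(T))}\le e^{Ck}\nr{x(T)}\le e^{Ck}\nr\Phi\nr z$, where $\Phi$ is the propagator of the control. It follows that $\log\nr\Phi\ge-Ck-CT(1-c_1)^k$. The control being arbitrary, $\uL\ge-C(1-c_1)^k$ for every $k$. This contradicts $\uL<0$.

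For $(y,\zeta)$ as in Step 2, let $\Psi_1$ be the time-one flow of $F^\zeta$. By \eqref{defect} and Lemma \ref{harnack}, all row sums of $\Pi_{\Psi_1}(y)$ are smaller than $1$. So there are $\epsilon>0$ and $\vartheta<1$ such that $\Psi_1$ is $\vartheta$-Lipschitz on the $\mathbf d$-ball of centre $y$ and radius $2\epsilon$.

\emph{Step 3: coupling.} It suffices to show that two ergodic persistent stationary laws $\mu,\mu'$ coincide. By Step 1 and (F2), their supports contain $S\times E$. Under either law, $\mathbf d(X_t,S)$ is nonincreasing, and it takes arbitrarily small values by ergodicity. Being stationary, it vanishes. So both supports equal $\overline S\times E$.

Let $L_t$ be the Lebesgue measure of the set of $s\le t-1$ such that $\mathbf d(X_s,y)<\epsilon$ and $\Xi=\zeta$ on $[s,s+1]$. This set contains at least $L_t/2$ points at mutual distances at least $1$. By the ergodic theorem we can fix $(x,\xi)$ in the support, with $x\in(0,1)^d$, from which almost surely the empirical measures converge to $\mu$ and $L_t/t$ has a positive limit. There are also points $(x',\xi)$, with $\epsilon'=\mathbf d(x,x')<\epsilon$ arbitrarily small, from which the empirical measures converge almost surely to $\mu'$.

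Run the PDMP from these two points, making the environments jump together at the minimum of their two rates. Until the environments separate, $\mathbf d(X_t,X_t')\le\epsilon'\vartheta^{L_t/2}$. The separation rate is then at most the adapted process $\varsigma_t=C\omega(d\epsilon'\vartheta^{L_t/2})$. By \ref{D} and dominated convergence, $\int_0^\infty\varsigma_t\dd t\to0$ almost surely as $\epsilon'\to0$. Stopping when this integral reaches $1/2$, we bound the probability of separation by $1/2+\Pb(\int_0^\infty\varsigma_t\dd t\ge1/2)$, which is less than $1$ for small $\epsilon'$. Without separation, $X_t-X_t'\to0$. Hence $\mu=\mu'$.\qed

\subsection{Occupation estimates}

For $f\ge0$, write $\mathcal O(f)=\E^{\hat x}\int_0^\tau f(\hat X_t^K)\dd t$. For a set, $\mathcal O$ is applied to its indicator. All the bounds below are uniform in $\hat x$.

\begin{Lem}\label{ends}
There is $C$ such that $\mathcal O(\nr x\le r)\le e^{CKr}$ for all $r>0$. If $\uL\le0$, then for each $\eta>0$ we have $\mathcal O(\nr x\ge\eta)\le C_\eta\,\mathcal O(\nr x\one_{\nr x\le\eta})$.
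\end{Lem}
\begin{proof}
The total infection rate is at most $C\nr n$ and the total cure rate is at least $c\nr n$. So for small $\varrho>0$ we have $\Lc^K\varrho^{\nr n}\ge\varrho^{\nr n}$ when $n\neq0$. Dynkin's formula gives $\mathcal O(\varrho^{\nr n})\le1$, whence the first bound.

Let $\phi(x)=\nr x(\eta-\nr x)_+$. By Lemma \ref{access}, (F2), the Feller property and compactness, there is $T$ such that $\int_0^TP_s\phi\dd s\ge2c$ on $\{\nr x\ge\eta\}$. By (F1), $\int_0^TP^K_s\phi\dd s\ge c$ there. The Markov property gives $c\,\mathcal O(\nr x\ge\eta)\le T\mathcal O(\phi)$.
\end{proof}

Put $\varepsilon^K(x)=\omega(\nr x)+(K\nr x)^{-1}$. The jumps of $X^K$ have size $O(1/K)$ and total rate $O(K\nr x)$, and $F^\xi(x)-A^\xi x=O(\nr x^2)$. So Taylor's formula and Proposition \ref{eigen} give $a_0$ such that, for $K\nr x\ge a_0$ and uniformly for bounded $p$,
\begin{equation}\label{taylor}
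|\Lc^KV_p-g(p)V_p|\le C|p|\,\varepsilon^K\nr x^p,\qquad|\Lc^KU-\Lambda|\le C\varepsilon^K.
\end{equation}
Write $\mathcal R(a,\eta)=\{a/K\le\nr x\le\eta\}$. The next proposition treats the three regimes together. Set
\[
(p,T_K)=(0,1),\quad(0,\log K),\quad(p^*,K^{p^*})\qquad\text{for }\Lambda<0,\quad\Lambda=0,\quad\Lambda>0\text{ respectively.}
\]

\begin{Pro}\label{occ}
Assume $\uL<0$ and \ref{D}. There are $\delta\in(0,1)$, with $\delta<p^*$ if $\Lambda>0$, and a continuous function $\bar\omega$, with $\bar\omega(r)\ge cr^\delta$ and $\omega=o(\bar\omega)$ at $0$, such that
\[
\mathcal O(\nr x^{-p}\varphi^K)\le CT_K,\qquad\text{where }\varphi^K(x)=\bar\omega(\nr x)+(K\nr x)^{-\delta}.
\]
\end{Pro}

Note that $\varepsilon^K\le C\varphi^K$ on $\X_+^K$. On $\mathcal R(a,\eta)$ we have $\varepsilon^K\le\epsilon(a,\eta)\varphi^K$, where $\epsilon(a,\eta)\to0$ as $a\to\infty$ and $\eta\to0$.

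\begin{proof}
Choose $\delta$ small and put $\delta_k=2^{-k}\delta$ for $k\ge0$. By convexity of $g$ and Proposition \ref{logeig}, we have $g(-p-\delta)>0$. Also $g(\delta_k-p)\le-c\delta_k$ if $\Lambda\ne0$, and $g(\delta_k)\ge c\delta_k^2$ if $\Lambda=0$.

Let $\omega_k=\omega(e^{-1/\delta_k})$. Assumption \ref{D} and monotonicity give $\sum_k\omega_k/\delta_k<\infty$. Choose $\gamma_k>0$ such that $\gamma_k/\omega_k\to\infty$ and $\sum_k\gamma_k/\delta_k<\infty$, and set $\bar\omega(r)=\sum_k\gamma_kr^{\delta_k}$. For $e^{-2/\delta_k}\le r\le e^{-1/\delta_k}$ we have $\bar\omega(r)\ge e^{-2}\gamma_k$ and $\omega(r)\le\omega_k$. So $\omega=o(\bar\omega)$. Define
\[
W_0=\begin{cases}
\sum_k\gamma_kV_{\delta_k}/g(\delta_k)&\text{if }\Lambda<0,\\
-U+\sum_k\gamma_k(V_{\delta_k}-1)/g(\delta_k)&\text{if }\Lambda=0,\\
V+\sum_k\gamma_kV_{\delta_k-p^*}/g(\delta_k-p^*)&\text{if }\Lambda>0.
\end{cases}
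\]
The series converge, using $|V_{\delta_k}-1|\le C\delta_k(1+|\log\nr x|)$ in the second case. By dominated convergence, they are respectively $o(1)$, $o(|\log\nr x|)$ and $o(\nr x^{-p^*})$ as $x\to0$. So $W_0$ is negative and tends to $0$ in the first case, and it tends to $+\infty$ in the other two. In all cases, for every $\eta>0$,
\begin{equation}\label{gap}
\liminf_{x\to0}W_0>\sup_{\nr x\ge\eta}W_0 .
\end{equation}

Let $W=W_0+K^{-\delta}V_{-p-\delta}-w_0$ on $\hat\X^K_+$, where $w_0$ is a constant, and let $W=0$ when $x=0$. Then $W\le CT_K$ and
\[
\Lc_0W=\sum_k\gamma_kV_{\delta_k-p}+g(-p-\delta)K^{-\delta}V_{-p-\delta}\ge c\nr x^{-p}\varphi^K.
\]
Summing \eqref{taylor} gives $|\Lc^KW-\Lc_0W|\le C\varepsilon^K\nr x^{-p}$ for $K\nr x\ge a_0$. When $\Lambda=0$, this uses the factor $|p|$ in \eqref{taylor}. So we can fix $a\ge a_0$ and $\eta$ such that $\Lc^KW\ge c\nr x^{-p}\varphi^K$ on $\mathcal R(a,\eta)$.

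Now take $w_0$ strictly between the two sides of \eqref{gap}. Then $W\le0$ for $\nr x\ge\eta$, and $W>0$ for $0<\nr x\le\eta'$, with $\eta'<\eta$ independent of $K$. For the positive part $W_+$, we have $\Lc^KW_+\ge\Lc^KW$ where $W>0$, and $\Lc^KW_+\ge0$ elsewhere. For $\nr x<a/K$ the jump rates are bounded, so $\Lc^KW_+\ge-CT_K$. Dynkin's formula gives $\E^{\hat x}\int_0^\tau\Lc^KW_+\dd t=-W_+(\hat x)\le0$. With Lemma \ref{ends}, we obtain
\[
\mathcal O(\nr x^{-p}\varphi^K\one_{\mathcal R(a,\eta')})\le CT_K\,\mathcal O(\nr x<a/K)\le CT_K.
\]
On $\{\nr x<a/K\}$ we have $\nr x^{-p}\varphi^K\le CT_K$, so this region also contributes $O(T_K)$. On $\{\nr x\ge\eta'\}$ the integrand is bounded. The second part of Lemma \ref{ends} then concludes the proof, because $\nr x\le C\nr x^{-p}\varphi^K$.
\end{proof}

\subsection{Proof of Proposition \ref{branch}}

\emph{Step 1: duality.} In Steps 1 and 2, $\alpha$ ranges over a compact subset of $(0,1]^d$, and the constants are uniform. The field $F_\alpha^\dagger$ is obtained by applying to $w$ the irreducible Metzler matrix $(A^\xi)^{\mathsf T}-\mathrm{Diag}\big(((B^\xi)^{\mathsf T}w)_j/\alpha_j\big)$. By Lemma \ref{harnack}, after decreasing $c_0$, the law $\mu_\alpha^\dagger$ is carried by $(\mathcal K\setminus\{0\})\times E$. Put $z_j=1-w_j/\alpha_j$, $z^n=\prod_jz_j^{n_j}$, and
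\begin{equation}\label{urep}
u(n,\xi)=\pi_\xi^{-1}\int z^n\,\mu^\dagger_\alpha(\mathrm dw,\xi).
\end{equation}
Then $u(0,\xi)=1$, and $u<1$ for $n\ne0$. Also $u\to0$ at infinity, since $z^n\le e^{-c_0\nr w\nr n}$. Differentiation gives
\[
\ip{F_\alpha^\dagger}{\nabla_wz^n}=\sum_{i,j}\frac{\alpha_i}{\alpha_j}B^\xi_{ij}n_j(z^{n+e_i}-z^n)+\sum_iD_i^\xi n_i(z^{n-e_i}-z^n).
\]
So the stationarity of $\mu_\alpha^\dagger$, tested on $z^n\one_{\zeta=\xi}$, says that $\mathcal G_\alpha u=0$. The branching process either dies out or tends to infinity, because its non-zero states are transient. Bounded martingale convergence then shows that $u=u_\alpha$.

\emph{Step 2: upper bounds.} Let $W(n,\xi)=(V-V_{-p^*-1/2})(y,\xi)$, with $y_i=n_i/\alpha_i$. By Taylor's formula,
\[
\mathcal G_\alpha W=-g(-p^*-\tfrac12)V_{-p^*-1/2}(y,\xi)+O(\nr n^{-p^*-1}).
\]
So there is an integer $a$ such that, for $\nr n\ge a$, we have $\mathcal G_\alpha W<0$ and $W$ is comparable to $\nr n^{-p^*}$. Choose $C$ with $CW\ge1$ on $\{\nr n=a\}$. The function $u-CW$ tends to $0$ at infinity. It cannot have a positive maximum on $\{\nr n\ge a\}$, since $\mathcal G_\alpha(u-CW)>0$ there and $u-CW\le0$ on the boundary. Hence $u\le C\nr n^{-p^*}$. Taking $n=\lfloor1/r\rfloor e_1$ in \eqref{urep}, for small $r$, we deduce
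\begin{equation}\label{tail}
\mu_\alpha^\dagger(\nr w\le r)\le Cr^{p^*}\qquad(r>0).
\end{equation}
We have
\begin{equation}\label{incr}
z^{n+e_i}-z^n=-\frac{w_i}{\alpha_i}z^n,\qquad z^{n-e_i}-z^n=\frac{w_i}{\alpha_i}z^{n-e_i}.
\end{equation}
Together with \eqref{tail} and $z^n\le e^{-c_0\nr w\nr n}$, this yields \eqref{ubound}.

The dual flows depend continuously on $\alpha$. So every limit point of $\mu^\dagger_{\alpha^K}$ is stationary for $\Lc_\alpha^\dagger$, and it is persistent by \eqref{tail}. Thus $\mu^\dagger_{\alpha^K}\to\mu^\dagger_\alpha$, and $u_K\to u_\alpha$ pointwise. By \eqref{ubound} the convergence is uniform, and $\sup_{n\neq0}u_\alpha<1$.

\emph{Step 3: rescaling.} Let $M_K$ be $K^{p^*}$ times the image of $\mu^\dagger_{\alpha^K}$ under $w\mapsto Kw$. Then $M_K(\nr w\le r)\le Cr^{p^*}$. Let $M$ be a vague limit point on $\mathcal K\times E$. Along the subsequence, we may pass to the limit in integrals of continuous functions that converge locally uniformly and are dominated by $Ce^{-c\nr w}$. Set
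\[
H(y,\xi)=\pi_\xi^{-1}\int e^{-\ip wy}M(\mathrm dw,\xi).
\]
This function satisfies the bounds of Proposition \ref{liouville}. The measure $M_K$ is stationary for the field $KF^\dagger_{\alpha^K}(w/K,\xi)$, which converges to $(A^\xi)^{\mathsf T}w$. Hence $M(\Lc_0^\dagger k_{y,\xi})=0$ for $k(t)=e^{-t}$, and \eqref{duality} gives $\Lc_0H=0$. So $H=\kappa'V$ for some $\kappa'\ge0$. Compare with \eqref{Vp}, using $\int_0^\infty e^{-rt}r^{p^*-1}\dd r=\Gamma(p^*)t^{-p^*}$. Injectivity of the Laplace transform gives, in the coordinates $w=r\theta$,
\begin{equation}\label{Mform}
M=\frac{\kappa'}{\Gamma(p^*)}\,r^{p^*-1}\dd r\ \nu(\mathrm d\theta,\mathrm d\xi).
\end{equation}

\emph{Step 4: the constant.} Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Stationarity, tested on $\chi(K\nr w)V^\dagger$, gives
\[
\int\chi(K\nr w)\,\Lc^\dagger_{\alpha^K}V^\dagger\dd\mu^\dagger_{\alpha^K}=-\int\chi'(\nr w)V^\dagger(w,\xi)\ip\one{KF^\dagger_{\alpha^K}(w/K,\xi)}\dd M_K .
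\]
By \eqref{Mform}, the right side tends to $\kappa'J/\Gamma(p^*)$. Since $\Lc_0^\dagger V^\dagger=0$,
\[
\Lc^\dagger_\alpha V^\dagger=-\sum_j\frac{w_j}{\alpha_j}\big((B^\xi)^{\mathsf T}w\big)_j\,\partial_jV^\dagger .
\]
This is positive for $w\gg0$, because $\partial_jV^\dagger<0$, and it is at most $C\nr w^{1-p^*}$. By \eqref{tail} it is uniformly integrable, so the left side tends to $\mu_\alpha^\dagger(\Lc_\alpha^\dagger V^\dagger)\in(0,\infty)$. Therefore $J>0$ and $\kappa'=\kappa\in(0,\infty)$. In particular, the whole sequence $M_K$ converges.

Finally, for $n=(K_ix_i)_i$,
\[
K^{p^*}u_K(n,\xi)=\pi_\xi^{-1}\int\prod_j(1-w_j/K_j)^{K_jx_j}M_K(\mathrm dw,\xi).
\]
Along any sequence $x^K\to x\ne0$, this tends to $H(x,\xi)=\kappa V(x,\xi)$. By \eqref{incr}, the rescaled increments tend in the same way to $\pm\partial_iH(x,\xi)$. This proves \eqref{ulimit}.\qed

\subsection{Proof of Theorem \ref{thmpers}}

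Regard $u_K$ as a function on $\hat\X^K$, and set $G_K=K^{p^*}\Lc^Ku_K$. Since $\mathcal G_{\alpha^K}u_K=0$,
\begin{align*}
\Lc^Ku_K={}&\sum_iK_i\big[(1-x_i)b_i^\xi(x)-(B^\xi x)_i\big]\,[u_K(n+e_i,\xi)-u_K(n,\xi)]\\
&+\sum_iK_ix_i\big[d_i^\xi(x)-D_i^\xi\big]\,[u_K(n-e_i,\xi)-u_K(n,\xi)]+(Q(x)-Q(0))u_K .
\end{align*}
By \eqref{ubound}, $|G_K|\le C\omega(\nr x)\nr x^{-p^*}$ on $\hat\X^K_+$. By \eqref{ulimit} and $\Lc_0V=0$, we have $G_K-\kappa\Lc V\to0$ uniformly on each set $\{\nr x\ge\eta\}$.

Take any sequence of initial laws on $\hat\X^K_+$. Fix $s\ge0$, and define
\[
m^K(f)=K^{-p^*}\E\int_0^\tau e^{-stK^{-p^*}}f(\hat X^K_t)\dd t .
\]
Proposition \ref{occ} gives $m^K(\bar\omega(\nr x)\nr x^{-p^*})\le C$. This weight tends to infinity at $0$, so the measures $m^K$ are bounded and tight on $\hat\X_+$. Pass to a subsequence along which $m^K\to m$ and $\E u_K(\hat X_0^K)\to\bar u$. We have $\bar u<1$. Since $\omega=o(\bar\omega)$, uniform integrability gives
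\[
m^K(G_K)\to\kappa\,m(\Lc V),\qquad m^K(u_K)\to0 .
\]
For continuous $f$ vanishing on $\{0\}\times E$, the Markov property gives $m^K(P_t^Kf)-m^K(f)=O(K^{-p^*})$. By (F1), $m$ is invariant for $(P_t)$. By Proposition \ref{unique}, $m=m(1)\mu^*$.

Since $u_K=1$ at extinction, Dynkin's formula reads
\[
\E e^{-s\tau K^{-p^*}}-\E u_K(\hat X_0^K)=m^K(G_K)-s\,m^K(u_K).
\]
Also $\E e^{-s\tau K^{-p^*}}=1-s\,m^K(1)$. In the limit, $\kappa\,m(\Lc V)+s\,m(1)=1-\bar u>0$. In particular $m\ne0$, so $\Lc V$ is $\mu^*$-integrable, and
\begin{equation}\label{key}
(c_*+s)\,m(1)=1-\bar u .
\end{equation}
The case $s=0$ shows that $c_*>0$ and that $K^{-p^*}\E\tau\to(1-\bar u)/c_*$. For $s>0$, \eqref{key} gives
\[
\E e^{-s\tau K^{-p^*}}\to\bar u+(1-\bar u)\frac{c_*}{c_*+s}.
\]
So $\tau K^{-p^*}$ converges in law to a mixture of $\delta_0$ and the exponential law of parameter $c_*$. The initial laws were arbitrary and $u_K\to u_\alpha$ uniformly, so the first two claims follow.

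Now start from $\mu^K$, with $s=0$. Then $m^K=\mu^K/(\lambda^KK^{p^*})$. Since $m\ne0$ and $m^K(u_K)\to0$, we have $\bar u=0$. Hence $m^K\to\mu^*/c_*$, which is the last claim.\qed

\subsection{Proof of Theorem \ref{thmcrit}}

Fix $\theta>0$, and put $p=\theta/\log K$ and $s=\sigma^2p^2/2$. Let $f=(V_p+V_{-p})/2$ on $\hat\X^K_+$, and $f=\cosh\theta$ when $x=0$. On $\hat\X^K_+$, Proposition \ref{eigen} gives $f=\cosh(p\log\nr x)+O(p)$, and $V_{\pm p}$ are bounded. By Dynkin's formula,
\[
\cosh(\theta)\,\E e^{-s\tau}-f(\hat X_0^K)=\E\int_0^\tau e^{-st}(\Lc^Kf-sf)(\hat X_t^K)\dd t .
\]
Fix $a\ge a_0$ and $\eta>0$, and split the integral into three parts.
\begin{itemize}
\item On $\{\nr x<a/K\}$, the rates are bounded, and $f=\cosh\theta+O(p)$ there and at neighbouring states. By Lemma \ref{ends}, this part is $O(p)$.
\item On $\mathcal R(a,\eta)$, we use \eqref{taylor} and $g(\pm p)=s+o(s)$ to get $|\Lc^Kf-sf|\le o(s)+Cp\,\epsilon(a,\eta)\varphi^K$. By Proposition \ref{occ}, this part is at most $o(1)+C\epsilon(a,\eta)$.
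\item On $\{\nr x>\eta\}$, we write $f=1+p(U_p-U_{-p})/2$. Proposition \ref{logeig} gives $\Lc^Kf=o(p)$, and $sf=O(p^2)$. By Proposition \ref{occ}, the expected time spent there is $O(\log K)$. So this part is $o(1)$.
\end{itemize}
Letting $K\to\infty$, and then $a\to\infty$ and $\eta\to0$, we obtain
\[
\E\exp\Big(-\frac{\theta^2}2\cdot\frac{\sigma^2\tau}{\log(K)^2}\Big)\to\frac{\cosh(\theta\beta)}{\cosh\theta}.
\]
This is the Laplace transform of the Brownian exit time, whose mean is $1-\beta^2$. Every sequence of initial states has a subsequence along which $\beta$ exists. So there is $T$ such that $\max_{\hat x}\Pb^{\hat x}(\tau>T\log(K)^2)\le1/2$ for large $K$. The Markov property then gives uniformly exponential tails, and the means converge.\qed

\subsection{Proof of Theorem \ref{thmsub}}

Let $f=U+\log K$ on $\hat\X_+^K$, and $f=0$ when $x=0$. Then $f=\log(K\nr x)+O(1)$ on $\hat\X^K_+$. The bound $|\Lc^Kf-\Lambda|\le C\varepsilon^K$ holds on all of $\hat\X^K_+$. Indeed it is \eqref{taylor} for $K\nr x\ge a_0$, and elsewhere the rates and the jumps of $f$ are bounded while $\varepsilon^K\ge1/a_0$. Let $\mathcal N$ be the Dynkin martingale of $f$. Then
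\[
|\Lambda|\tau=f(\hat x)+\mathcal N_\tau+\int_0^\tau(\Lc^Kf-\Lambda)(\hat X_t^K)\dd t .
\]
The integral is bounded in $L^1$ by Proposition \ref{occ}, which gives the first claim. The function $f$ makes jumps of size $O(1/(K\nr x))$ at rate $O(K\nr x)$, and jumps of size $O(1)$ at rate $O(1)$. So $\E\mathcal N_\tau^2\le C\,\E\tau$, which gives the second claim.\qed

\subsection{Proof of Theorem \ref{thmexp}}

Lemma \ref{ends} gives $\E\tau\le e^{CK}$ in all cases. If $\uL\le0$, it gives $\E\tau\le(1+C_\eta)e^{CK\eta}$ for every $\eta\in(0,1)$, which is the second claim.

Let $\uL>0$. By \eqref{norm}, there is $T$ such that $\nr{\Phi y}\ge4\nr y$ for all $y\ge0$ and all propagators of duration $T$. For controls of duration $T$, Gr\"onwall's lemma gives $\nr{\Psi(x)-\Phi x}\le C\nr x^2$. So for small $\eta$ we have $\nr{\Psi(x)}\ge3\eta$ when $\nr x=\eta$. By monotonicity this also holds when $\nr x\ge\eta$.

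Write $X_t^K=x+\int_0^tF^{\Xi^K_s}(X_s^K)\dd s+\mathcal N_t$, and let $\Psi$ be the composite flow of the random control $(\Xi_s^K)_{s\le T}$. Gr\"onwall's lemma gives $\nr{X_T^K-\Psi(x)}\le C\sup_{t\le T}\nr{\mathcal N_t}$. The martingale $\mathcal N$ has jumps of size $O(1/K)$ at rate $O(K)$. The Chernoff bound for such martingales \cite[Lemma 7.1]{PS} therefore gives
\[
\Pb^{\hat x}(\nr{X_T^K}<\eta)\le Ce^{-cK}\qquad(\nr x\ge\eta).
\]
By the Markov property, $\Pb^{\hat x}(\tau\le jT)\le Cje^{-cK}$ for these $\hat x$ and all integers $j$. So $\E^{\hat x}\tau\ge e^{cK/2}$. By (F6) and the strong Markov property, this extends to $\hat\X^K_+$ with a smaller constant in the exponent.\qed

\subsection{Proof of Proposition \ref{dini}}

Let $\ell(x)=\exp(p^*\int_x^1\omega_0(r)\dd r/r)$. This function is nonincreasing, slowly varying at $0$, and tends to infinity there. We have $Q(0)V=p^*A^\xi V$ and $(\ell V)'=-p^*(1+\omega_0)\ell V/x$. Hence $\Lc(\ell V)=p^*(1+\omega_0)b_\xi x\,\ell V$. By concavity, $x\omega_0'(x)$ is bounded, so $|(\ell V)''|\le C\ell V/x^2$ almost everywhere. Therefore
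\[
\Lc^K(\ell V)\le C\big(x+(Kx)^{-1}\big)\ell V\qquad(Kx\ge a_0).
\]
Fix $0<\delta<\min(1/2,p^*)$ and set $W=\ell V+V_{\delta-p^*}-K^{-\delta}\ell(1/K)V_{-p^*-\delta}$. The estimate \eqref{taylor} does not use \ref{D}. For a large integer $a$ and a small $\eta$, it gives on $\mathcal R(a,\eta)$
\[
x^{p^*}\Lc^KW\le Cx\ell(x)+C\ell(x)(Kx)^{-1}-cx^\delta-c\,\ell(1/K)(Kx)^{-\delta}\le0 .
\]
For $x\ge\eta$, both $W$ and $\Lc^KW$ are bounded. If $a$ is large enough, slow variation gives $W(a/K,\cdot)\ge cK^{p^*}\ell(1/K)$. Dynkin's formula up to the hitting time of $a/K$, which precedes $\tau$, yields $\E^{(1,\xi)}\tau\ge cK^{p^*}\ell(1/K)$.\qed

\end{document}
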